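# Simplicity Testing in Subcubic Time

Claude

*Autonomous unpublished manuscript*

### Finding Nontrivial Congruences of Automata and Finite Algebras

**Abstract.** A congruence of an automaton is a stable coloring of its transition graph. An automaton, or a finite algebra, is *simple* if it has only the two trivial congruences. Color refinement finds the coarsest congruence below a given partition in almost linear time, but it does not tell us whether a nontrivial congruence exists. To our knowledge, the best bound for that problem dates from 1985. It is $O(kn^2)$ for $n$ states and $k$ letters, and thus $O(n^3)$ for an $n\times n$ multiplication table. We give a Las Vegas algorithm with expected time $\tilde O(n^2\sqrt k+kn^{3/2})$. It takes $\tilde O(n^{5/2})$ time on a multiplication table, and it saves a factor of almost $\sqrt n$ on every finite algebra that has a non-unary operation. The algorithm looks for a *trap*: one set and a short list of pairs that no nontrivial congruence can escape. Its analysis rests on an elementary lemma about permutation groups with many short suborbits.

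## 1 Introduction

The standard way to compress a finite automaton is *color refinement*. One starts with a partition of the states, and splits a class whenever some letter sends two of its states to different classes. When no split is left, the partition is a *congruence*, and its classes are the states of a smaller automaton. For example, take the states $\mathbb Z_6$, with letters $a:x\mapsto x+1$ and $b:x\mapsto 2x$. The residues modulo 2 form a congruence, and so do the residues modulo 3. If we change one transition, so that $b$ sends $0$ to $1$, both are destroyed. Only the identity and the universal relation remain. Such an automaton is called *simple*, or *primitive* [13]. The same notion defines simple groups, semigroups, lattices and other finite algebras.

Refinement takes $O(kn\log n)$ time on $n$ states and $k$ letters [10]. However, it needs a starting partition, and simplicity is a statement about all starting partitions. One can work from below instead, by computing the smallest congruence that joins two given states. This also takes almost linear time [11, 7], but there are many pairs to try.

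Demel, Demlová and Koubek [6] showed how to decide simplicity in time $O(kn^2)$; see also Freese [7]. This is the cost of about $n$ such computations, and it is cubic for an algebra with one binary operation. When all letters are permutations, the problem is to test a permutation group for primitivity. In that case Atkinson's quadratic algorithm [1] has been improved for groups with a small base [3, 15], and recently in general [4]. We know of no improvement for arbitrary automata or algebras.

In this paper we show that far fewer than $n$ such computations are needed. Throughout, $\tilde O$ hides factors polylogarithmic in $n$.

**Theorem 1.** *There is a Las Vegas algorithm that, given an automaton with $n$ states and $k$ letters, returns a nontrivial congruence or correctly reports that the automaton is simple. Its expected running time is $\tilde O(n^2\sqrt k+kn^{3/2})$.*

The gain over $O(kn^2)$ is a factor $\sqrt{\min(k,n)}$, up to logarithms. It is polynomial whenever $k=n^{\Omega(1)}$, which covers every algebra with a non-unary operation. For a fixed number of letters we obtain no improvement.

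We start in Sec. 3 by restricting the automaton to the image $U$ of a word. Every congruence is preserved by the maps $U\to U$ that words induce, which we call *loops*. In Sec. 4 we examine what a loop can tell us. A non-constant loop that is far from a permutation leads to a smaller image. A loop that is close to a permutation, without being one, yields a short list of candidate pairs. Permutations generate a group, whose minimal blocks are again candidates.

There may be too many minimal blocks to try them all. We then destroy them one at a time, by finding more loops. The main step is to show that, after few such rounds, few blocks are left. Sec. 5 assembles the algorithm.

Our contributions are the following:

- We introduce traps, which reduce simplicity to one refinement and a list of pairs; Sec. 3.
- We bound the length of a chain of transitive groups that all have many small blocks, when each group destroys a small block of the previous one; Sec. 4.3.
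- We prove Theorem 1; Sec. 5.
- We derive a subcubic simplicity test for multiplication tables, and a corresponding gain for all non-unary algebras; Sec. 6.

## 2 Background on Congruences

Fix an automaton with a set $V$ of $n\ge3$ states and $k\ge 1$ letters. Each letter is a map $V\to V$, given by its table. Maps act on the right and are composed from left to right, so $pw$ is the state reached from $p$ by the word $w$. We work on a word RAM.

A *congruence* is an equivalence relation $\theta$ on $V$ such that $p\mathrel\theta q$ implies $pa\mathrel\theta qa$ for every letter $a$. It is *nontrivial* if it is neither the identity nor $V\times V$. It *saturates* a set $X$ if $X$ is a union of its classes. Hopcroft's algorithm [10] computes the largest congruence that saturates $X$ in time $O(kn\log n)$. We denote this congruence by $\mathrm{Ref}(X)$.

We write $\mathrm{Cg}(p,q)$ for the smallest congruence that contains $(p,q)$. We need the procedure of Hopcroft and Karp [11], together with the words that it visits.

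**Lemma 2.** *For $p\ne q$, we can compute $\mathrm{Cg}(p,q)$ in time $\tilde O(kn)$. In additional time $O(n^2)$ we can compute the tables of fewer than $n$ words $w$ such that the pairs $(pw,qw)$ generate $\mathrm{Cg}(p,q)$ as an equivalence relation.*

*Proof.* Maintain a partition of $V$ by union–find. Accept the empty word, and merge $p$ with $q$. For every accepted word $w$ and letter $a$, if $pwa$ and $qwa$ lie in different classes, merge these classes and accept $wa$. Fewer than $n$ words are accepted. At the end, every letter maps every generating pair into one class. So the partition is a congruence, and it is contained in $\mathrm{Cg}(p,q)$. The table of $wa$ is obtained from that of $w$ in time $O(n)$. ∎

Next we recall some notions for a transitive permutation group $H$ on a set $U$. We write $H_x$ for the stabilizer of $x$. A *block* is a class of an $H$-invariant partition. All classes of such a partition have the same size. Hence, if one block properly contains another, it is at least twice as large.

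Fix $z\in U$. For $y\neq z$, let $B(y)$ be the smallest block that contains $z$ and $y$. It is the component of $z$ in the graph with edges $\{zh,yh\}$, $h\in H$ [8]. We call the inclusion-minimal sets $B(y)$ the *minimal blocks*. Two distinct minimal blocks meet only in $z$. Every block that contains $z$ is $H_z$-invariant.

Let $u=|U|$. We maintain the orbits of $H$ on $U\times U$ by union–find, at a cost of $\tilde O(u^2)$ for each new generator. Each of these orbits has at least $u$ pairs, so we can compute all the sets $B(y)$ from them in total time $O(u^2)$. The same time suffices to find the minimal blocks, since $B(y)$ is minimal iff $|B(y')|=|B(y)|$ for all $y'\in B(y)\setminus\{z\}$.

## 3 Traps

Refinement finds a congruence if we guess a set that it saturates. Lemma 2 finds one if we guess a pair that it contains. A trap combines the two guesses so that one of them must be right.

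**Definition 3.** A *trap* consists of a set $X$ with $\emptyset\ne X\ne V$, and a list $P$ of pairs of distinct states, such that every nontrivial congruence saturates $X$ or contains a pair from $P$. Its *size* is $|P|$.

**Lemma 4.** *Given a trap of size $d$, we can find a nontrivial congruence, or conclude that there is none, in time $\tilde O((d+1)kn)$.*

*Proof.* Compute $\mathrm{Ref}(X)$, and $\mathrm{Cg}(p,q)$ for all $(p,q)\in P$. Let $\theta$ be a nontrivial congruence. If $\theta$ saturates $X$, then $\theta\subseteq \mathrm{Ref}(X)\ne V\times V$. If $\theta$ contains $(p,q)\in P$, then $\mathrm{Cg}(p,q)\subseteq\theta$. In both cases, one of the computed congruences is nontrivial. ∎

We refer to this computation as *resolving* the trap.

### 3.1 Windows and Loops

A *window* is a pair $(e,U)$, where $e$ is the table of a word, $U=Ve$, and $|U|\ge2$. The empty word gives the window $(\mathrm{id},V)$. A *loop* of the window is a map $U\to U$ of the form $x\mapsto xwe$, where $w$ is a word. We use three immediate facts. In them, $\theta$ is any congruence and $\theta_U$ is its restriction to $U$.

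- **(W1)** Loops preserve $\theta_U$ and are closed under composition. In particular, a group generated by bijective loops consists of loops.
- **(W2)** If $f$ is a non-constant loop, then $(ef,Uf)$ is a window.
- **(W3)** If $\theta_U$ saturates $Y\subseteq U$, then $\theta$ saturates $Ye^{-1}$. If $\emptyset\ne Y\ne U$, then $\emptyset\neq Ye^{-1}\ne V$.

### 3.2 Examples

We give three kinds of traps. They are the only ones that the algorithm uses.

**Lemma 5.** *Let $(e,U)$ be a window and $z\in U$. Each of the following is a trap.*

1. *The set $\{z\}e^{-1}$, with the pairs $(z,y)$ for $y\in U\setminus\{z\}$.*
2. *The set $Ce^{-1}$, with the pairs $(y,y\varepsilon)$ for $y\in U\setminus C$. Here $\varepsilon$ is the idempotent power of a loop that is not a permutation, and $C=U\varepsilon$.*
3. *The set $\{z\}e^{-1}$, with one pair $(z,y)$, $y\ne z$, from each minimal block of a transitive group $H$ of loops.*

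*Proof.* Let $\theta$ be a congruence.

(1) Either the $\theta_U$-class of $z$ is $\{z\}$, and (W3) applies, or it contains some $y\ne z$.

(2) If $\theta_U$ saturates $C$, then (W3) applies. Otherwise $y\mathrel\theta c$ for some $y\in U\setminus C$ and $c\in C$. Then $y\varepsilon\mathrel\theta c\varepsilon=c$, and so $y\varepsilon\mathrel\theta y$.

(3) By (W1), the $\theta_U$-class of $z$ is a block of $H$. If it is $\{z\}$, then (W3) applies. Otherwise it contains a minimal block. ∎

For instance, consider the simple automaton on $\mathbb Z_6$ from the introduction. The word $b^3$ has image $\{2,4\}$. The first trap consists of the set $\{1,3,4\}$ and the single pair $(2,4)$.

**Discussion.** Studying congruences on the images of unary maps, until every induced map is constant or bijective, is the starting point of tame congruence theory [12, 9]. Our algorithm cannot afford to reach such a minimal image, or to list all its loops. Traps let it stop early. Comparing a state with the cyclic state that it eventually meets, as in (2), also appears in Trahtman's proof of the road coloring theorem [16].

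## 4 Working with Loops

In this section we fix a window $(e,U)$ with $u=|U|\ge3$, and a point $z\in U$. A loop is *singular* if it is neither constant nor a permutation. The *defect* of a map $f$ on a set $I$ is $|I|-|If|$. It can only decrease when we pass to a subset of $I$. When no set is mentioned, we mean $I=U$.

Every loop that the algorithm finds is a product of loops from the following subroutine and their inverses.

**Lemma 6 (Connect).** *Given distinct $p,q\in U$, in time $\tilde O(kn+n^2)$ we can return one of the following:*

- *a nontrivial congruence;*
- *a singular loop;*
- *fewer than $n$ bijective loops $f_i$ such that the edges $\{pf_i,qf_i\}$ form a connected graph on $U$.*

*Proof.* Apply Lemma 2. If $\mathrm{Cg}(p,q)\ne V\times V$, return it. Otherwise the pairs $(pw,qw)$ connect $V$. Since $e$ maps $V$ onto $U$, the pairs $(pwe,qwe)$ connect $U$. Discard the words with $pwe=qwe$. The loops of the remaining words are not constant. Return one that is singular if there is any, and all of them otherwise. ∎

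### 4.1 Singular Loops

A singular loop gives either a small trap or a substantially smaller window.

**Lemma 7 (Shrink).** *Let $d\geq1$ be an integer with $u\ge 2d+2$. Given a singular loop $f$, in time $O(n^2)$ we can find a trap of size at most $d$, or a loop $g$ with $2\le|Ug|<u-d$.*

*Proof.* Compute $f,f^2,\dots,f^u$, and let $r_j=|Uf^j|$. The set $C=Uf^u$ is the set of cyclic points of $f$. The idempotent power $\varepsilon$ sends $y$ to the unique $c\in C$ with $cf^u=yf^u$. If $|C|\ge u-d$, return the trap of Lemma 5(2).

Otherwise let $j$ be least with $r_j<u-d$, and return $g=f^j$. If $j=1$, then $r_j\ge2$ because $f$ is not constant. If $j\ge2$, then $r_1\ge r_{j-1}\ge u-d$. So $f$ has defect at most $d$ on $U$, and hence also on $Uf^{j-1}$. This gives $r_j\ge u-2d\ge2$. ∎

### 4.2 Bijective Loops

Suppose that Connect returns bijective loops for the pair $p,q$. Every point of $U$ is $pf_i$ or $qf_i$ for some $i$, so these loops generate a group with at most two orbits. If there are two, we call Connect again, with two points of the same orbit. If it again returns bijective loops, then every point lies in that orbit of the enlarged group. Thus two calls produce a nontrivial congruence, a singular loop, or at most $2n$ generators of a transitive group of loops.

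A transitive group helps in two ways. We can replace it by one with few generators. We can also use it to turn any singular loop into one that shrinks the window by a constant factor.

**Lemma 8.** *Given at most $2n$ generators of a transitive group of loops, we can perform each of the following tasks in expected time $\tilde O(n^2)$.*

1. *Find generators of a transitive group of loops, $O(\log n)$ of them in expectation.*
2. *(Amplify.) Given a singular loop, find a loop $g$ with $2\le|Ug|\le 7u/8$.*

We give the proof in Appendix A.1.

### 4.3 Groups with Many Small Blocks

The third trap of Lemma 5 may be large. For example, the translation group of $\mathbb F_2^m$ has $u-1$ minimal blocks. A call to Connect on $(z,y)$ can destroy the block $B(y)$, but by itself this removes only one candidate. We show that such calls cannot go on for long while many small blocks remain. The reason is that a group with many short suborbits is small, apart from a normal subgroup with short orbits.

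**Theorem 9.** *Let $G$ be a transitive group on $u\geq 3$ points, and let $\sigma\ge2$ be an integer. Suppose that at least $m\geq 1$ points lie in $G_z$-orbits of size at most $\sigma$. Then $G$ has a normal subgroup $N$ whose orbits have size at most $3\sigma$, and*
$$\log_2|G:N|=O\!\left(\frac{u\sigma}{m}\log^3u\right).$$

We prove the theorem in Appendix A.2. Here we derive the consequence that we need.

**Corollary 10.** *Let $H_1\le\dots\le H_R$ be transitive groups on $U$, and let $\sigma\geq 2$ be an integer with $3\sigma^2<u$. Suppose that:*

- *at least $m\geq1$ points lie in $(H_R)_z$-orbits of size at most $\sigma$;*
- *for every $i<R$ there is a point $y_i\neq z$ such that $|B(y_i)|\le\sigma$ in $H_i$, and $B(y_i)=U$ in $H_{i+1}$.*

*Then $R=O\big((u\sigma/m)\log^3u\big)$.*

*Proof.* Apply Theorem 9 to $G=H_R$, and let $N_i=N\cap H_i$. Then $N_i$ is normal in $H_i$, so its orbits all have the same size, which is at most $3\sigma$. As $i$ grows, these orbits can only merge. Hence they change at most $\log_2(3\sigma)$ times. The subgroups $H_iN$ form a chain between $N$ and $G$, so they change at most $\log_2|G:N|$ times. It suffices to show that one of these two changes occurs at every step.

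Suppose that $H_iN=H_{i+1}N$, and that $N_i$ and $N_{i+1}$ have the same orbits. The first assumption gives $H_{i+1}=H_iN_{i+1}$. Let $B$ be the block $B(y_i)$ of $H_i$, and let $K$ be its setwise stabilizer in $H_i$. The subgroup $KN_i$ contains $(H_i)_z$. So the orbit $B'$ of $z$ under $KN_i$ is a block of $H_i$.

This block is the union of the $N_i$-orbits that meet $B$. Hence $|B'|\le3\sigma^2<u$. Since $N_i$ is normal in $H_i$, every translate of $B'$ under $H_i$ is also a union of $N_i$-orbits. By the second assumption, $N_{i+1}$ fixes each of these translates. Therefore $B'$ is a block of $H_{i+1}=H_iN_{i+1}$. It contains $z$ and $y_i$, which contradicts $B(y_i)=U$ in $H_{i+1}$. ∎

**Discussion.** Schlichting [14] and Bergman and Lenstra [5] proved that if *all* suborbits of a transitive group are bounded, then the point stabilizer is close to a normal subgroup. Theorem 9 is in the same spirit. It assumes only that some suborbits are short, and it gives the polynomial bounds that an algorithm needs. Its proof stabilizes a random set of points, as in Babai's bound on the base size of primitive groups [2].

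## 5 Algorithm

### 5.1 The Descent Algorithm

We fix the parameters
$$\ell=\lceil\log_2n\rceil,\qquad d=\left\lceil 4\ell\cdot\max\!\left(\sqrt n,\ n/\sqrt k\right)\right\rceil .$$
The algorithm runs in *phases*, one for each window. It starts with $(e,U)=(\mathrm{id},V)$. Whenever Connect returns a nontrivial congruence, we output it and stop. Whenever we resolve a trap, we output the answer and stop.

**Algorithm 1: one phase of Descent.** Let $u=|U|$, and fix $z\in U$.

1. If $u\le2d+1$, resolve the trap of Lemma 5(1).
2. Call Connect at most twice, as in Sec. 4.2. If it returns a singular loop, apply Shrink. If Shrink returns a trap, resolve it. If Shrink returns a loop $g$, start a new phase with the window $(eg,Ug)$.
3. Otherwise we have a transitive group of loops. Let $H$ be the group given by Lemma 8(1).
4. Repeat the following *round*.
   - **(a)** If $H$ has at most $d$ minimal blocks, resolve the trap of Lemma 5(3).
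   - **(b)** Otherwise choose $\sigma\in\{2,4,\dots,2^\ell\}$ such that more than $d/\ell$ minimal blocks have size in $(\sigma/2,\sigma]$. Choose a point $y\ne z$ in one of them, and call Connect on $(z,y)$.
   - **(c)** If it returns a singular loop, apply Amplify, using the generators from step 2, to obtain $g$. Start a new phase with the window $(eg,Ug)$.
   - **(d)** Otherwise it returns bijective loops $f_i$. While $B(y)\ne U$, add to $H$ a loop $f_i$ for which $zf_i$ and $yf_i$ lie in different translates of $B(y)$, and recompute the blocks.

The loop required in step 4(d) exists, because the edges $\{zf_i,yf_i\}$ connect $U$. Each addition enlarges $B(y)$, and so at least doubles it. Thus a round adds at most $\ell$ generators.

The algorithm stops only with a nontrivial congruence from Connect, or by resolving a trap. By Lemmas 4 and 5, its answer is always correct. Randomness affects only the running time.

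### 5.2 Complexity

**Lemma 11.** *A phase has $O(n\ell^5/d)$ rounds.*

*Proof.* Fix a value $\sigma$ that is chosen in step 4(b) during the phase. Let $H_1\le\dots\le H_R$ be the groups at the start of the rounds that choose it.

In $H_R$, more than $d/\ell$ minimal blocks have size in $(\sigma/2,\sigma]$. They meet only in $z$, and each has at least $\sigma/2$ other points. These points lie in $(H_R)_z$-orbits of size at most $\sigma$. So the first condition of Corollary 10 holds with $m=\lceil d\sigma/(2\ell)\rceil$.

Since $m\le u$, we have $\sigma\le2\ell u/d$. Together with $d^2\ge16\ell^2n$, this gives
$$3\sigma^2\le \frac{12\ell^2u^2}{d^2}\le\frac{3u^2}{4n}<u .$$
Each of the first $R-1$ rounds completed step 4(d), which gives the second condition. Corollary 10 yields $R=O(u\ell^4/d)$. There are $\ell$ possible values of $\sigma$, and at most one round ends in step 4(a). ∎

*Proof of Theorem 1.* A phase that passes to a new window in step 2 removes more than $d$ states from $U$. So there are at most $n/d$ such phases. Each of them costs $\tilde O(kn+n^2)$.

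A phase that reaches step 3 either stops the algorithm or shrinks $U$ to at most $7/8$ of its size. So there are $O(\log n)$ such phases. In each of them, steps 2 and 3 and the call to Amplify take expected time $\tilde O(kn+n^2)$. A round calls Connect once and adds at most $\ell$ generators, so it costs $\tilde O(kn+n^2)$ too. By Lemma 11, there are $\tilde O(n/d)$ rounds in total.

Finally, at most one trap is resolved, and its size is at most $2d$. The expected total time is therefore
$$\tilde O\!\left(\left(\frac nd+1\right)(kn+n^2)+dkn\right).$$
We have $n/d\le\min(\sqrt n,\sqrt k)$, so the first term is $\tilde O(n^2\sqrt k)$ if $k\le n$, and $\tilde O(kn^{3/2})$ if $k\ge n$. The second term is $\tilde O(n^2\sqrt k+kn^{3/2})$, by the choice of $d$. ∎

## 6 Applications

Let $A$ be an algebra with $n$ elements, given by the tables of its operations. If the arities are $r_1,\dots,r_t\geq 1$, let $\|A\|=\sum_i r_in^{r_i}$. For bounded arities this is the input size, up to a constant factor. The classical bound [6] for testing simplicity is $O(\|A\|\cdot n)$.

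**Corollary 12.** *If $A$ has an operation of arity at least 2, then we can find a nontrivial congruence of $A$, or conclude that $A$ is simple, in expected time $\tilde O(\|A\|\sqrt n)$. In particular, this takes time $\tilde O(n^{5/2})$ for an $n\times n$ multiplication table.*

*Proof.* A *basic translation* is a map obtained from an operation by fixing all arguments but one. An equivalence relation is a congruence of $A$ iff all basic translations preserve it, since we can change the arguments one at a time. The basic translations form an automaton with $k=\|A\|/n$ letters. By assumption $k\ge n$, so $n^2\sqrt k\le kn^{3/2}=\|A\|\sqrt n$. Apply Theorem 1. ∎

No algebraic law, such as associativity or cancellation, is assumed. The same bound applies to testing whether a given congruence $\theta\neq A\times A$ is maximal, since this holds iff $A/\theta$ is simple.

## 7 Conclusion

We have shown that simplicity can be decided without computing about $n$ principal congruences. For a non-unary algebra, $\tilde O(\sqrt n)$ of them, one color refinement, and computations of comparable total cost on a permutation group are enough.

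Two questions remain open. The first is whether simplicity of a multiplication table can be decided in time $\tilde O(n^2)$. The second is whether there is a subquadratic algorithm for automata with two letters. Our method does not give one, because the words in Lemma 2 may have length close to $n$, and computing their tables already takes quadratic time.

## A Appendix

### A.1 Proof of Lemma 8

**Random loops.** By breadth-first search over the generators, compute for every $x\in U$ an element $t_x$ of the group with $zt_x=x$. This takes time $O(n^2)$. Let $h$ be the product of $3u$ independent factors $t_X^{-1}t_Y$, where $X$ and $Y$ are independent uniform points of $U$. We can sample $h$ in time $O(u^2)$. Its inverse has the same distribution as $h$.

One factor sends a given point $x$ to a given point $y$ with probability at least $1/u^2$, because it does so when $X=x$ and $Y=y$. So its transition matrix is
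$$\tfrac1uJ+\left(1-\tfrac1u\right)M,$$
where all entries of $J$ are $1/u$, and $M$ is doubly stochastic. Since $JM=MJ=J^2=J$, the transition matrix of $h$ is $(1-\gamma)J+\gamma M^{3u}$, with $\gamma=(1-1/u)^{3u}<0.05$. Thus, for all $x\in U$ and $I\subseteq U$,
$$\Pr[xh\in I]\ \ge\ 0.95\,\frac{|I|}{u}. \tag{1}$$

**Part (1).** Start from the trivial group, and add independent copies of $h$ until the group is transitive. Suppose that it currently has $c\ge2$ orbits. At least $c-1$ of them have size at most $u/2$. By (1), the next generator joins each of these to another orbit with probability greater than $0.4$.

The number of orbits drops by at least half the number of orbits that are joined to another. Hence the new number $c'$ satisfies $\mathbb E[c'-1]\le0.8(c-1)$. So $O(\log u)$ generators suffice in expectation.

**Part (2).** Let $f$ be a singular loop, with defect $\delta\ge1$. If $\delta\ge u/8$, return $f$. Otherwise, choose a representative in every nonempty fiber of $f$. Let $r(y)$ be the representative of the fiber of $y$. Exactly $\delta$ points are not representatives.

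Sample $h$, and let $I=Ufh$. Let $Z$ be the number of non-representatives $y$ such that both $y$ and $r(y)$ lie in $I$. The defect $\delta'$ of the loop $fhf$ is $\delta$ plus the defect of $f$ on $I$. Hence
$$\delta+Z\le\delta'\le2\delta .$$
By (1) applied to $h^{-1}$, every point $x$ satisfies
$$\Pr[x\in I]=\Pr[xh^{-1}\in Uf]\ge0.95\cdot\tfrac78>0.825 .$$
So $\mathbb E Z\ge0.65\,\delta$. Since $Z\le\delta$, it follows that $\Pr[Z\ge\delta/2]\ge0.3$.

We resample $h$ until $\delta'\ge3\delta/2$, and then replace $f$ by $fhf$. The new loop is not constant, because $\delta'\le2\delta<u/4$. After $O(\log u)$ replacements, the defect is at least $u/8$. Each replacement takes expected time $O(u^2)$. ∎

### A.2 Proof of Theorem 9

Call $y$ *near* $x$ if the $G_x$-orbit of $y$ has size at most $\sigma$. This size is $|G_x|/|G_x\cap G_y|$. All point stabilizers have the same order, so the relation is symmetric. By transitivity of $G$, every point has at least $m$ near points.

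**A metric from random stabilizers.** For a tuple $S$ of points, let $G_S$ be its pointwise stabilizer, and let $xG_S$ be the orbit of $x$ under $G_S$. Set $j=\lceil(u/m)\ln u\rceil$, and let $S$ consist of $j$ independent uniform points.

Fix $x$. The probability that $S$ contains no point near $x$ is at most $(1-m/u)^j\le1/u$. If $S$ contains a point $s$ near $x$, then $|xG_S|\le|xG_s|\le\sigma$. Hence
$$\mathbb E\,|xG_S|\le\sigma+1. \tag{2}$$
Define
$$\rho(x,y)=\Pr[\,y\notin xG_S\,].$$
This function is symmetric and vanishes on the diagonal. It satisfies the triangle inequality, by a union bound. It is also $G$-invariant, because $Sg$ has the same distribution as $S$ and $G_{Sg}=g^{-1}G_Sg$.

By (2), $\sum_y(1-\rho(x,y))\le\sigma+1$. Therefore at most $2\sigma+2$ points $y$ satisfy $\rho(x,y)\le1/2$.

**The normal subgroup.** Let $\eta=1/(4\sigma+4)$. Let $\Gamma$ be the graph on the $u$ points that joins $x$ and $y$ when $\rho(x,y)\le\eta$.

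Suppose that the component of $x$ has more than $2\sigma+2$ points. Then $2\sigma+3$ of them lie within $2\sigma+2$ steps of $x$. Each of these has $\rho$-distance at most $(2\sigma+2)\eta=1/2$ from $x$, which is impossible. So every component has at most $2\sigma+2\le3\sigma$ points.

The graph $\Gamma$ is $G$-invariant, so $G$ permutes its components. Let $N$ be the kernel of this action. Then $N$ is normal in $G$, and its orbits have size at most $3\sigma$.

**The index.** Set $t=\lceil(2\ln u)/\eta\rceil$. Let $T$ be the concatenation of $t$ independent copies $S_1,\dots,S_t$ of $S$. Then $G_T\le G_{S_i}$ for every $i$. So, whenever $\rho(x,y)>\eta$,
$$\Pr[\,y\in xG_T\,]\le(1-\rho(x,y))^t<e^{-\eta t}\le u^{-2}.$$
By a union bound over the pairs $(x,y)$, there is a tuple $T$ for which $y\in xG_T$ always implies $\rho(x,y)\le\eta$. For this tuple, every $G_T$-orbit lies inside a component of $\Gamma$, and so $G_T\le N$.

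The index $|G:G_T|$ is the size of the $G$-orbit of $T$, which is at most $u^{jt}$. We conclude that
$$\log_2|G:N|\le jt\log_2u=O\!\left(\frac{u\sigma}{m}\log^3u\right).\qquad∎$$

## References

[1] M. D. Atkinson. An algorithm for finding the blocks of a permutation group. *Math. Comp.* 29 (1975), 911–913.

[2] L. Babai. On the order of uniprimitive permutation groups. *Ann. of Math.* 113 (1981), 553–568.

[3] R. Beals. Computing blocks of imprimitivity for small-base groups in nearly linear time. In *Groups and Computation*, DIMACS Series 11, AMS, 1993.

[4] R. Beals. Preprint on sub-quadratic primitivity testing for permutation groups. arXiv, 2025.

[5] G. M. Bergman and H. W. Lenstra, Jr. Subgroups close to normal subgroups. *J. Algebra* 127 (1989), 80–97.

[6] J. Demel, M. Demlová and V. Koubek. Fast algorithms constructing minimal subalgebras, congruences, and ideals in a finite algebra. *Theoret. Comput. Sci.* 36 (1985), 203–216.

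[7] R. Freese. Computing congruences efficiently. *Algebra Universalis* 59 (2008), 337–343.

[8] D. G. Higman. Intersection matrices for finite permutation groups. *J. Algebra* 6 (1967), 22–42.

[9] D. Hobby and R. McKenzie. *The Structure of Finite Algebras*. Contemporary Mathematics 76, AMS, 1988.

[10] J. E. Hopcroft. An $n\log n$ algorithm for minimizing states in a finite automaton. In *Theory of Machines and Computations*, Academic Press, 1971, 189–196.

[11] J. E. Hopcroft and R. M. Karp. A linear algorithm for testing equivalence of finite automata. Technical Report 71-114, Cornell University, 1971.

[12] P. P. Pálfy. Unary polynomials in algebras, I. *Algebra Universalis* 18 (1984), 262–273.

[13] I. Rystsov and M. Szykuła. Primitive automata that are synchronizing. arXiv preprint, 2023.

[14] G. Schlichting. Operationen mit periodischen Stabilisatoren. *Arch. Math.* 34 (1980), 97–99.

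[15] M. Schönert and Á. Seress. Finding blocks of imprimitivity in small-base groups in nearly linear time. In *Proc. ISSAC*, 1994, 154–157.

[16] A. N. Trahtman. The road coloring problem. *Israel J. Math.* 172 (2009), 51–60.
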